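\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The finite basis problem for $H$-module Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of A.\,V.~Iltyakov, the polynomial identities of a finite dimensional Lie algebra
over a field of characteristic $0$ have a finite basis. We prove that the analog of this theorem
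for polynomial $H$-identities is false. There is a solvable Lie algebra of dimension $6$ with one derivation
whose differential identities have no finite basis. The same Lie algebra gives counterexamples
for one automorphism and for a Hopf algebra of dimension $16$.
Moreover, we determine which cocommutative Hopf algebras $H$ have the property that all
finite dimensional solvable $H$-module Lie algebras are finitely based: these are exactly the ones whose
finite dimensional modules are completely reducible.
For rational actions of an affine algebraic group $G$, the property holds if and only if $G$ is reductive.
It also holds for every finite dimensional semisimple Hopf algebra and, in particular, for gradings by finite groups.
Finally, it holds for Sweedler's algebra $H_4$, although it fails for $H_4\otimes H_4$.
\end{abstract}

\maketitle

The invariant Levi decomposition of A.\,S.~Gordienko~\cite{GorStruct} was obtained
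as a tool for the study of polynomial $H$-identities of Lie algebras.
Two basic questions on such identities are how fast their codimensions grow and
whether they all follow from finitely many. The first question is treated
in~\cite{GorAmitsur, GorKoch}. The present paper deals with the second one, which is the analog
of the Specht problem. (See~\cite{DrenskySurvey} for a survey.)

For associative algebras over a field of characteristic $0$, the Specht problem was solved
in the positive by A.\,R.~Kemer~\cite{Kemer}. His theorem was extended to PI-algebras graded by a finite group
by E.~Aljadeff and A.~Kanel-Belov~\cite{AljaBelov}, and to PI-algebras with an action of a finite dimensional
semisimple Hopf algebra by Y.~Karasik~\cite{Karasik}.
For Lie algebras there are counterexamples in positive characteristic, due to
M.\,R.~Vaughan-Lee~\cite{VaughanLee} and V.~Drensky~\cite{Drensky}.
In characteristic $0$ the problem is open in general, and the known results on ordinary identities are positive.
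In 1982 A.\,N.~Krasilnikov~\cite{Krasilnikov} proved that every Lie algebra with a nilpotent
commutator subalgebra is finitely based. In 1992 A.\,V.~Iltyakov~\cite{Iltyakov} proved the same
for all finite dimensional Lie algebras. The $\mathbb Z$-graded identities of the
Lie algebra of vector fields on the line have no finite basis~\cite{FKK}, but there both the dimension and the number
of homogeneous components are infinite.

We show that neither Krasilnikov's theorem nor Iltyakov's theorem survives the addition of a single
derivation or a single automorphism, or of an action of a finite dimensional Hopf algebra
(Theorem~\ref{TheoremNoBasis} and Examples~\ref{ExampleDer}--\ref{ExampleHopf16}).
Furthermore, $\mathfrak{sl}_3(F)$ with one inner derivation generates a variety
with a continuum of subvarieties (Example~\ref{ExampleSl3}). To our knowledge, these are the first examples
of this kind for Lie algebras in characteristic $0$. The closest earlier examples that we know
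lie in other classes: R.\,M.~Bryant's finite group with a distinguished element~\cite{Bryant}
and I.\,V.~L'vov's finite dimensional nonassociative algebra~\cite{Lvov}.

Our counterexamples are built from nonsplit extensions of the trivial $H$-module.
In Section~\ref{SectionReducible} we prove that a Lie algebra with a nilpotent commutator
subalgebra is finitely based when the relevant $H$-modules are completely reducible (Theorem~\ref{TheoremBasis}).
As in Krasilnikov's theorem, the proof turns substitutions into a commutative Noetherian ring of operators.
Together, the two theorems give necessary and sufficient conditions for cocommutative
Hopf algebras, for algebraic groups, and for Lie algebras of derivations (Section~\ref{SectionCriteria}).
In particular, reductivity, which is the hypothesis of the $G$-invariant Levi theorem~\cite[Theorem~5]{GorStruct},
turns out to be the exact condition for solvable Lie $G$-algebras to be finitely based.

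Without cocommutativity the dividing line is different. Sweedler's algebra $H_4$ does not even preserve
the radicals~\cite[Section~2]{GorStruct}. Nevertheless, all finite dimensional solvable $H_4$-module Lie algebras
are finitely based (Theorem~\ref{TheoremSweedler}).

Our positive results require a nilpotent commutator subalgebra. We do not settle the case of
nonsolvable finite dimensional Lie algebras with an action of a semisimple Hopf algebra, or the Specht problem for
ordinary identities.

\section{Introduction}

\subsection{Polynomial $H$-identities}

Throughout the paper, $F$ is a field of characteristic $0$ and $H$ is a Hopf algebra over $F$
with the counit $\varepsilon$ and the antipode $S$. We write $\Delta(h)=h_{(1)}\otimes h_{(2)}$.
A Lie algebra $L$ with a left $H$-action is an \textit{$H$-module Lie algebra} if
$$h[a,b]=[h_{(1)}a,h_{(2)}b] \text{ for all } h\in H,\ a,b\in L.$$
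Actions of a group $G$ by automorphisms correspond to $H=FG$, actions of a Lie algebra $\mathfrak g$
by derivations correspond to $H=U(\mathfrak g)$, and gradings by a finite group $G$ correspond to $H=(FG)^*$.

Let $L(X|H)$ be the free $H$-module Lie algebra on $X=\lbrace x_1,x_2,\ldots\rbrace$ (see~\cite{GorAmitsur}).
It is spanned by commutators of the elements $x_i^h:=hx_i$. All long commutators are left-normed.
A \textit{$T^H$-ideal} is an $H$-invariant ideal that is stable under all endomorphisms
of the $H$-module algebra. We use this term for relatively free algebras as well.
The polynomials that vanish on $L$ form the $T^H$-ideal $\Id^H(L)$ of \textit{polynomial $H$-identities} of $L$.
Since $F$ has characteristic $0$, each $T^H$-ideal is graded by degree, and an identity of degree $n$ is
equivalent to a set of multilinear identities of degree at most $n$.

We call $L$ \textit{finitely based} if $\Id^H(L)$ is generated, as a $T^H$-ideal,
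by a finite set together with the linear identities $x^h\equiv 0$, $h \in \Ann_H L$.
Suppose $\dim L<+\infty$ and $H$ is a finitely generated algebra. Then the ideal $\Ann_H L$ has finite codimension and
is therefore finitely generated. So in this case the definition just says that $\Id^H(L)$ has a finite basis.
We say that $L$ has the \textit{Specht property} if every $H$-module Lie algebra that satisfies
all the $H$-identities of $L$ is finitely based.

If $V$ and $W$ are $H$-modules, then $H$ acts on $\Hom_F(V,W)$ by
\begin{equation}\label{EqHom}
(h\varphi)(a)=h_{(1)}\varphi\bigl((Sh_{(2)})a\bigr).
\end{equation}
The invariants of this action are exactly the $H$-linear maps.

\subsection{Augmented modules}

By an \textit{augmented module} we mean a finite dimensional $H$-module $E$ with a nonzero $H$-linear map
$\alpha\colon E\to F$, where $F$ is the trivial module. It is \textit{nonsplit} if $E$ has no invariant
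element $e$ with $\alpha(e)=1$. It is \textit{minimal} if it is nonsplit and $\ker\alpha$ is irreducible.

\begin{lemma}\label{LemmaMinimal}
Suppose a finite dimensional $H$-module $V$ is not completely reducible. Then some subquotient
of $\End_F(V)$ is a minimal augmented module.
\end{lemma}
\begin{proof}
Let $W\subset V$ be a submodule without a complement. The maps $\varphi\in\Hom_F(V,W)$
that act on $W$ as a scalar $\alpha(\varphi)$ form an augmented module. It is nonsplit, since an invariant $\varphi$ with
$\alpha(\varphi)=1$ would be an $H$-linear projection onto $W$.

Among the nonsplit augmented subquotients of $\End_F(V)$ choose $E$ of the least dimension.
Suppose $Z_1$ is a nonzero proper submodule of $\ker\alpha$. Then $E/Z_1$ splits.
The preimage of an invariant line in $E/Z_1$ on which $\alpha \ne 0$ is a smaller augmented module,
so it splits too. Hence $E$ splits, which is a contradiction.
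\end{proof}

We say that $H$-modules $E$ and $E'$ \textit{commute} if
\begin{equation}\label{EqCommute}
h_{(1)}a\otimes h_{(2)}a'=h_{(2)}a\otimes h_{(1)}a' \text{ for all } h\in H,\ a\in E,\ a'\in E'.
\end{equation}
This property passes to submodules and to direct sums.

\begin{example}\label{ExampleCocomm}
If $H$ is cocommutative, then any two $H$-modules commute.
\end{example}

\begin{example}\label{ExampleTensor}
Let $H=H_1\otimes H_2$ for Hopf algebras $H_1$ and $H_2$. Regard an $H_1$-module $E$ and an $H_2$-module $E'$
as $H$-modules on which the other factor acts through its counit. Then $E$ and $E'$ commute.
\end{example}

\section{$H$-module Lie algebras without a finite basis}\label{SectionNoBasis}

We begin with a construction that turns two augmented modules into a Lie algebra.

\begin{lemma}\label{LemmaConstruction}
Let $(E,\alpha)$ and $(E',\alpha')$ be commuting augmented modules. Put
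\begin{equation}\label{EqProduct}
(a\otimes a')\circ(b\otimes b'):=\alpha'(a')\,\alpha(b)\ a\otimes b'.
\end{equation}
Then $E\otimes E'$ is an $H$-module Lie algebra with respect to $[p,q]=p\circ q-q\circ p$.
The $H$-linear map $\chi:=\alpha\otimes\alpha'$ vanishes on commutators, and
$\ker\alpha\otimes\ker\alpha'$ is a central $H$-submodule.
\end{lemma}
\begin{proof}
Both ways of multiplying $a\otimes a'$, $b\otimes b'$, and $c\otimes c'$ give
$\alpha'(a')\alpha(b)\alpha'(b')\alpha(c)\ a\otimes c'$. So the product is associative.
Let $p=a\otimes a'$ and $q=b\otimes b'$. Since $\alpha$ and $\alpha'$ are $H$-linear,
$$(h_{(1)}p)\circ(h_{(2)}q)=\alpha'(a')\alpha(b)\ h_{(1)}a\otimes h_{(2)}b'=h(p\circ q),$$
$$(h_{(2)}q)\circ(h_{(1)}p)=\alpha'(b')\alpha(a)\ h_{(2)}b\otimes h_{(1)}a'=h(q\circ p),$$
where the last equality uses~(\ref{EqCommute}). Thus $h[p,q]=[h_{(1)}p,h_{(2)}q]$.
Finally, $\chi(p\circ q)=\chi(p)\chi(q)$, and the product~(\ref{EqProduct}) is zero whenever one of the factors
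lies in $\ker\alpha\otimes\ker\alpha'$.
\end{proof}

From now until Theorem~\ref{TheoremNoBasis}, $(E,\alpha)$ and $(E',\alpha')$ are commuting
\textit{minimal} augmented modules. Let $Z:=\ker\alpha$, $Z':=\ker\alpha'$, and $K:=E\otimes E'$.
Fix $e\in E$ and $e'\in E'$ with $\alpha(e)=\alpha'(e')=1$.

Take $H$-modules $U$ and $U'$ with isomorphisms $\theta\colon U\to Z$ and $\theta'\colon U'\to Z'$.
Let $\hat E:=E\oplus U$ and $\hat E':=E'\oplus U'$, and extend $\alpha$ and $\alpha'$ by zero on $U$ and $U'$.
By Lemma~\ref{LemmaConstruction}, $\hat K:=\hat E\otimes\hat E'$ is an $H$-module Lie algebra.
It contains $K$, and $D:=(Z\oplus U)\otimes(Z'\oplus U')$ is central in $\hat K$. Consider the $H$-submodule
$$Q:=Z\otimes Z'+U\otimes U'+\bigl\langle u\otimes\theta'(u')-\theta(u)\otimes u' \mid u\in U,\ u'\in U'\bigr\rangle_F\subseteq D$$
and put $L:=\hat K/Q$. Comparing the components in the four summands of $D$, we see that
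\begin{equation}\label{EqIntersections}
Q\cap K=Z\otimes Z',\qquad Q\cap(U\otimes E')=0,\qquad Q\cap(E\otimes U')=0.
\end{equation}

We prove that $L$ is not finitely based by evaluating its identities on $K$.
Call a multilinear $H$-polynomial $f(x_1,\ldots,x_n)$ \textit{rigid} if there is $w\in Z\otimes Z'$ such that
$$f(a_1,\ldots,a_n)=\chi(a_1)\ldots\chi(a_n)\,w \text{ for all } a_1,\ldots,a_n\in K.$$

\begin{lemma}\label{LemmaRigid}
Every multilinear $H$-identity of $L$ is rigid.
\end{lemma}
\begin{proof}
Let $f$ be such an identity. All its values on $\hat K$ lie in $Q$. By~(\ref{EqIntersections}), its values
on $K$ lie in $Z\otimes Z'$. Since $\ker\chi\cap K=Z\otimes E'+E\otimes Z'$, it remains to show that
$f(a_1,\ldots,a_n)=0$ if all $a_i\in K$ and one of them, say $a_1$, lies in $Z\otimes E'$ or in $E\otimes Z'$.

Let $a_1\in Z\otimes E'$. Extend $\theta$ to a map $\hat E\to E$ that is the identity on $E$.
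Then $\alpha\theta=\alpha$, so $\theta\otimes\id\colon\hat E\otimes E'\to K$ is a homomorphism of $H$-module Lie algebras.
It is the identity on $K$, and $a_1=(\theta\otimes\id)(b)$ for some $b\in U\otimes E'$.
By~(\ref{EqProduct}), $U\otimes E'$ is an $H$-invariant ideal of $\hat E\otimes E'$. Hence
$$f(b,a_2,\ldots,a_n)\in Q\cap(U\otimes E')=0.$$
Applying $\theta\otimes\id$, we get $f(a_1,\ldots,a_n)=0$.
If $a_1\in E\otimes Z'$, the same argument works with $\id\otimes\theta'$ and $E\otimes U'$.
\end{proof}

\begin{lemma}\label{LemmaConsequences}
Let $f$ be a rigid polynomial of degree $n$. Then every homogeneous element of degree $m\ne n$
of the $T^H$-ideal generated by $f$ is an $H$-identity of $K$.
\end{lemma}
\begin{proof}
This ideal is spanned by the polynomials
$$[hf(u_1,\ldots,u_n),w_1,\ldots,w_k],\qquad h\in H,\ k\geqslant0,$$
where the $u_i$ and $w_j$ are monomials. If the degree of such a polynomial differs from $n$, then either $k\geqslant1$
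or some $u_i$ has degree at least $2$. In the first case the polynomial vanishes on $K$ because $Z\otimes Z'$ is a central $H$-submodule.
In the second case it vanishes because $\chi([K,K])=0$.
\end{proof}

\begin{lemma}\label{LemmaFn}
There exist $h,h'\in H$ such that all the polynomials
$$f_n:=[x_1^{h},x_3,x_4,\ldots,x_n,x_2^{h'}],\qquad n\geqslant 2,$$
are $H$-identities of $L$, while $f_n\notin\Id^H(K)$ for all even $n$ or for all odd $n$.
\end{lemma}
\begin{proof}
Let $A$ be the image of $H$ in $\End_F(E\oplus E')$. The Jacobson radical $J(A)$ annihilates
the irreducible modules $Z$, $Z'$, and $F$. It annihilates neither $E$ nor $E'$, since they are not
completely reducible. Hence there are $h,h'\in H$, with images in $J(A)$, such that $he\ne0$ and $h'e'\ne0$.
Put
$$z:=he,\quad y:=h'e\in Z,\qquad z':=he',\quad y':=h'e'\in Z'.$$

The $H$-linear map $(\id\otimes\alpha',\,\alpha\otimes\id)\colon\hat K\to\hat E\oplus\hat E'$ has the kernel $D$.
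Since $h$ and $h'$ annihilate $Z$, $U$, $Z'$, and $U'$, for each $a\in\hat K$ we get
$$ha\equiv\chi(a)(z\otimes e'+e\otimes z'),\qquad h'a\equiv\chi(a)(y\otimes e'+e\otimes y') \pmod D.$$
By~(\ref{EqProduct}),
$$[z\otimes e',a]\equiv\chi(a)\,z\otimes e',\qquad [e\otimes z',a]\equiv-\chi(a)\,e\otimes z'\pmod D.$$
As $D$ is central, for all $a_1,\ldots,a_n\in\hat K$ we obtain
\begin{align*}
f_n(a_1,\ldots,a_n)&=\chi(a_1)\ldots\chi(a_n)\ [z\otimes e'+(-1)^n e\otimes z',\ y\otimes e'+e\otimes y']\\
&=\chi(a_1)\ldots\chi(a_n)\ \bigl(z\otimes y'-(-1)^n y\otimes z'\bigr).
\end{align*}
These values lie in $Z\otimes Z'\subseteq Q$, so $f_n\in\Id^H(L)$. Since $z\otimes y'\ne0$, at least one
of the elements $z\otimes y'\pm y\otimes z'$ is nonzero. It remains to take $a_i=e\otimes e'$.
\end{proof}

\begin{theorem}\label{TheoremNoBasis}
Let $H$ be a Hopf algebra over a field $F$ of characteristic $0$ that has two commuting minimal augmented modules
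$E$ and $E'$, of dimensions $k+1$ and $\ell+1$.
\begin{enumerate}
\item The $H$-module Lie algebra $L$ above is center-by-metabelian and has dimension $1+2k+2\ell+k\ell$.
The ideal $\Id^H(L)$ is not generated by polynomials of bounded degree. In particular, $L$ is not finitely based.
\item The variety generated by $K=E\otimes E'$ has at least a continuum of subvarieties.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\dim L=(2k+1)(2\ell+1)-3k\ell$. Also $[\hat K,\hat K]\subseteq\ker\chi$ and $[\ker\chi,\ker\chi]\subseteq D$,
so $L$ is center-by-metabelian.

Suppose $\Id^H(L)$ is generated by polynomials of degree at most $m$. We may assume that they are multilinear.
They are rigid by Lemma~\ref{LemmaRigid}. By Lemma~\ref{LemmaConsequences}, every homogeneous $H$-identity of $L$ of degree
greater than $m$ holds in $K$. This contradicts Lemma~\ref{LemmaFn}.

Let $\Lambda$ be the infinite set of those $n$ for which $f_n\notin\Id^H(K)$. For $\Sigma\subseteq\Lambda$ denote by $I_\Sigma$
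the $T^H$-ideal generated by $\Id^H(K)$ and all $f_n$, $n\in\Sigma$. The $f_n$ are rigid, so by Lemma~\ref{LemmaConsequences}
$f_m\notin I_\Sigma$ for $m\in\Lambda\setminus\Sigma$. Hence the ideals $I_\Sigma$ are pairwise distinct.
\end{proof}

Here are the smallest cases. In each of them $k=\ell=1$.

\begin{example}\label{ExampleDer}
Let $H=F[d]$ where $\Delta(d)=d\otimes1+1\otimes d$. Take $E=E'=\langle e,z\rangle_F$ with $de=z$ and $dz=0$.
Then $L$ has a basis $t,p,q,p',q',c$ whose nonzero commutators, up to order, are
$$[p,t]=p,\quad [q,t]=q,\quad [p',t]=-p',\quad [q',t]=-q',\quad [p,q']=[q,p']=c.$$
(Here $t=e\otimes e$, $p=z\otimes e$, $p'=e\otimes z$, and $q,q'$ come from $U,U'$.)
The element $d$ acts as $\ad(p-p')$, and $d^2L=0$. The differential identities of $L$ have no finite basis.
Indeed, for each odd $n \geqslant 3$ the identity
$$[x_1^d,x_3,\ldots,x_n,x_2^d]\equiv0$$
holds in $L$ and does not follow from the differential identities of $L$ of smaller degree.
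\end{example}

\begin{example}\label{ExampleAut}
Let $G$ be an infinite cyclic group with a generator $\varphi$, let $H=FG$, and take $E=E'=\langle e,z\rangle_F$
with $\varphi e=e+z$ and $\varphi z=z$. We get the Lie algebra of Example~\ref{ExampleDer} with the automorphism $\varphi=\id+d$.
Its $G$-identities have no finite basis.
\end{example}

\begin{example}\label{ExampleHopf16}
Sweedler's algebra $H_4$ is generated by $g$ and $v$ with
$$g^2=1,\quad v^2=0,\quad vg=-gv,\quad \Delta(g)=g\otimes g,\quad \Delta(v)=g\otimes v+v\otimes1.$$
It has a minimal augmented module $\langle e,z\rangle_F$, where $ge=e$, $gz=-z$, $ve=z$, $vz=0$.
By Example~\ref{ExampleTensor} and Theorem~\ref{TheoremNoBasis}, the $16$-dimensional Hopf algebra $H=H_4\otimes H_4$ acts on the Lie algebra
of Example~\ref{ExampleDer} in such a way that the $H$-identities have no finite basis.
\end{example}

\begin{example}\label{ExampleSl3}
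In the setting of Example~\ref{ExampleDer}, the algebra $K$ embeds into $\mathfrak{sl}_3(F)$ by
$$e\otimes e\mapsto\tfrac13\diag(-1,2,-1),\quad z\otimes e\mapsto e_{12},\quad e\otimes z\mapsto e_{23},\quad z\otimes z\mapsto e_{13},$$
and $d$ becomes $\ad(e_{12}-e_{23})$. Hence $\mathfrak{sl}_3(F)$ with this derivation generates a variety
with a continuum of subvarieties.
\end{example}

\section{Finite bases in the completely reducible case}\label{SectionReducible}

Let $\mathfrak a$ be an ideal of $H$ of finite codimension $m$, and let $c\in\mathbb N$.
Denote by $\mathfrak V(\mathfrak a,c)$ the variety of $H$-module Lie algebras defined by the identities
$$x^h\equiv0\quad(h\in\mathfrak a),\qquad [[x_1,x_2],[x_3,x_4],\ldots,[x_{2c+1},x_{2c+2}]]\equiv0.$$
Every finite dimensional solvable $H$-module Lie algebra $L$ belongs to $\mathfrak V(\Ann_H L,c)$ for some $c$,
since $[L,L]$ is nilpotent in characteristic $0$.

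Let $\mathcal F$ be a relatively free algebra with free generators $x_1,\ldots,x_r$ in a subvariety of $\mathfrak V(\mathfrak a,c)$.
Its component $V$ of degree $1$ is a quotient of the $H$-module $(H/\mathfrak a)^r$ and generates $\mathcal F$ as a Lie algebra. Put
$$\mathcal F_1:=[\mathcal F,\mathcal F],\qquad \mathcal F_{j+1}:=[\mathcal F_j,\mathcal F_1],\qquad M:=\mathcal F_1/\mathcal F_2.$$
Then $\mathcal F_{c+1}=0$, and the commutator of length $j$ induces a surjection
\begin{equation}\label{EqLayers}
M^{{}\otimes j}\to\mathcal F_j/\mathcal F_{j+1}.
\end{equation}
The tensor algebra $T(V)$ acts on $\mathcal F$ by $(a_1\otimes\ldots\otimes a_k)\cdot b=(\ad a_1)\ldots(\ad a_k)b$.
Denote by $C$ its image in $\End_F(M)$. This is a finitely generated commutative graded algebra, and $M$ is generated
over $C$ by its finite dimensional component $M_2$ of degree $2$.

\begin{lemma}\label{LemmaRank}
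Suppose that the free algebra of rank $r=c(m+2)$ of $\mathfrak V(\mathfrak a,c)$ satisfies the ascending chain condition
on $T^H$-ideals. Then every algebra in $\mathfrak V(\mathfrak a,c)$ is finitely based.
\end{lemma}
\begin{proof}
Consider the free algebra of an arbitrary finite rank $n$ as a $\GL_n(F)$-module. Then $V$ is a quotient of $(F^n)^m$, and
$M$ is a quotient of $\Sym(V)\otimes V\otimes V$. By the Cauchy formula and the Littlewood--Richardson rule,
the Young diagrams that occur in $M$ have at most $m+2$ rows. By~(\ref{EqLayers}), those that occur in the whole algebra have at most
$r$ rows. So all highest weight vectors depend only on $x_1,\ldots,x_r$. Therefore a $T^H$-ideal of the free algebra of countable rank
is generated by its elements in these $r$ variables, and the ascending chain condition holds in countable rank too.
Thus each subvariety is defined inside $\mathfrak V(\mathfrak a,c)$ by finitely many identities.
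\end{proof}

\begin{lemma}\label{LemmaPowerSums}
Let $R$ be a commutative algebra generated by $p_1,\ldots,p_s$, and let $N_1,\ldots,N_j$ be finitely generated $R$-modules.
For $p\in R$ denote by $p^{(i)}$ the multiplication by $p$ in the $i$th factor of $N_1\otimes\ldots\otimes N_j$.
Then this tensor product is a Noetherian module over the algebra generated by the operators
$$\sigma(p_l^k):=\sum_{i=1}^j (p_l^k)^{(i)},\qquad 1\leqslant l\leqslant s,\ 1\leqslant k\leqslant j.$$
\end{lemma}
\begin{proof}
By Newton's formulas, the coefficients of $\prod_{i=1}^j\bigl(\xi-p_l^{(i)}\bigr)$ lie in this finitely generated commutative algebra.
So all the $p_l^{(i)}$ are integral over it, and the module is finitely generated.
\end{proof}

For any $b_1,\ldots,b_r\in\mathcal F$ there is an $H$-linear derivation of $\mathcal F$ with $x_i\mapsto b_i$. It is
the coefficient of $\lambda$ in the endomorphism $x_i\mapsto x_i+\lambda b_i$. Since $F$ is infinite, this derivation
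preserves every $T^H$-ideal.

Call a homogeneous element $P\in T(V)$ of positive degree \textit{admissible} if it acts on $\mathcal F$ by an $H$-linear operator.
Products of admissible elements are admissible.

\begin{lemma}\label{LemmaAdmissible}
Suppose $C$ is integral over the subalgebra generated by the images of admissible elements.
Then $\mathcal F$ satisfies the ascending chain condition on $T^H$-ideals.
\end{lemma}
\begin{proof}
Let $P$ be admissible and let $p$ be its image in $C$. Consider the $H$-linear derivation $\delta$ with $\delta x_i=P\cdot x_i$.
Since $P$ acts $H$-linearly, $\delta a=P\cdot a$ for all $a\in V$.

We claim that $\delta$ acts on $M$ as $p$. Write $P=\sum_\nu q_\nu\otimes y_\nu$ where $q_\nu\in T(V)$ and $y_\nu\in V$.
Let $a,b\in V$. Using the commutativity of $C$, we get in $M$
$$\delta[a,b]=\sum_\nu\bigl([q_\nu\cdot[y_\nu,a],b]+[a,q_\nu\cdot[y_\nu,b]]\bigr)
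=\sum_\nu q_\nu\cdot\bigl([[y_\nu,a],b]+[a,[y_\nu,b]]\bigr)=p\,[a,b].$$
Moreover, $\delta V\subseteq\mathcal F_1$, so $\delta$ commutes with $C$ on $M$. As $M=CM_2$, the claim follows.
Consequently, the surjection~(\ref{EqLayers}) carries the operator $\sigma(p)$ to $\delta$.

Since $C$ is finitely generated, it is a finite module over $F[p_1,\ldots,p_s]$ for the images $p_l$ of finitely many
admissible elements. Then $M$ is finitely generated over $F[p_1,\ldots,p_s]$ too.
Let $I$ be a $T^H$-ideal. The preimage in $M^{{}\otimes j}$ of $\bigl((I\cap\mathcal F_j)+\mathcal F_{j+1}\bigr)/\mathcal F_{j+1}$
is stable under all $\sigma(p_l^k)$. By Lemma~\ref{LemmaPowerSums}, an ascending chain of $T^H$-ideals stabilizes in each
factor $\mathcal F_j/\mathcal F_{j+1}$. It also stabilizes in the finite dimensional space $\mathcal F/\mathcal F_1$.
Since $\mathcal F_{c+1}=0$, the chain itself stabilizes.
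\end{proof}

The next lemma is Hilbert's argument for modules of covariants.

\begin{lemma}\label{LemmaIntegral}
Suppose all tensor powers of the left $H$-module $H/\mathfrak a$ are completely reducible.
Then $C$ is integral over the subalgebra generated by the images of admissible elements.
\end{lemma}
\begin{proof}
The map $T(V)\to\End_F(M)$ is $H$-linear for the action~(\ref{EqHom}). Hence $C$ is an $H$-module algebra
and a completely reducible $H$-module. Each homogeneous element of the algebra of invariants $C^H$ lifts to a homogeneous invariant $P\in T(V)$.
For such $P$ we have $h(P\cdot b)=(h_{(1)}P)\cdot(h_{(2)}b)=P\cdot(hb)$. So $P$ is admissible if its degree is positive.
It is therefore sufficient to prove that $C$ is a finite $C^H$-module.

Since $M=CM_2$ and $C$ is commutative, the restriction $C\to\Hom_F(M_2,M)$ is an embedding of $H$-modules.
An element $h$ acts on $\Hom_F(M_2,M)$ through the image of $h_{(1)}\otimes Sh_{(2)}$ in the finite dimensional space
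$(H/\mathfrak a)\otimes(H/\mathfrak a)$. Thus $\Ann_H C$ has finite codimension, and $C$ has only finitely many isotypic components.

Let $W$ be an irreducible submodule of $C$. Then $\Hom_F(W,C)$ is a finitely generated $C$-module, and
$h(a\varphi)=(h_{(1)}a)(h_{(2)}\varphi)$ for $a\in C$, $\varphi\in\Hom_F(W,C)$.
Write $C=C^H\oplus C'$ where $C'$ is the sum of the nontrivial isotypic components.
Let $N$ be a $C^H$-submodule of $\Hom_H(W,C)$. Then $CN=N+C'N$. The $H$-module $C'N$ is a sum of homomorphic images of $C'$,
so it has no nonzero invariants. Hence
$$CN\cap\Hom_H(W,C)=N.$$
Since $C$ is Noetherian, $\Hom_H(W,C)$ is a Noetherian $C^H$-module. The isotypic component of $W$ in $C$ is the image of
$\Hom_H(W,C)\otimes W$. So it is finitely generated over $C^H$, and the same is true for $C$.
\end{proof}

\begin{theorem}\label{TheoremBasis}
Let $L$ be an $H$-module Lie algebra over a field of characteristic $0$ such that $[L,L]$ is nilpotent.
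Suppose that $H/\Ann_H L$ is finite dimensional and all tensor powers of this left $H$-module are completely reducible.
Then $L$ has the Specht property.
\end{theorem}
\begin{proof}
We have $L\in\mathfrak V(\Ann_H L,c)$ for some $c$. Apply Lemmas~\ref{LemmaIntegral}, \ref{LemmaAdmissible}, and~\ref{LemmaRank}.
\end{proof}

\begin{corollary}
Let $H$ be a finite dimensional semisimple Hopf algebra over a field of characteristic $0$. Then the $H$-identities of every
$H$-module Lie algebra with a nilpotent commutator subalgebra have a finite basis.
In particular, this holds for the graded identities of every finite dimensional solvable Lie algebra graded by a finite group.
\end{corollary}

\begin{remark}
If $c=1$, then $\mathcal F_1=M$ is a Noetherian $C$-module, so $\mathcal F$ satisfies the ascending chain condition on all ideals.
By Lemma~\ref{LemmaRank}, a finite dimensional metabelian $H$-module Lie algebra is finitely based for every $H$.
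Thus ``center-by-metabelian'' cannot be replaced by ``metabelian'' in Theorem~\ref{TheoremNoBasis}.
\end{remark}

\section{Criteria for the finite basis property}\label{SectionCriteria}

Now we combine Theorems~\ref{TheoremNoBasis} and~\ref{TheoremBasis}.

\begin{theorem}\label{TheoremCocomm}
Let $H$ be a cocommutative Hopf algebra over a field of characteristic $0$. Then the following conditions are equivalent:
\begin{enumerate}
\item every finite dimensional $H$-module is completely reducible;
\item every finite dimensional solvable $H$-module Lie algebra has the Specht property;
\item every finite dimensional solvable $H$-module Lie algebra is finitely based.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{TheoremBasis} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is obvious.
If $(1)$ fails, then Lemma~\ref{LemmaMinimal} provides a minimal augmented module $E$. By Example~\ref{ExampleCocomm},
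Theorem~\ref{TheoremNoBasis} applies with $E'=E$, so $(3)$ fails.
\end{proof}

\begin{corollary}
Let $\mathfrak g$ be a finite dimensional Lie algebra over a field of characteristic $0$. The differential identities of every
finite dimensional solvable Lie algebra with a $\mathfrak g$-action by derivations have a finite basis if and only if $\mathfrak g$ is semisimple.
\end{corollary}
\begin{proof}
The finite dimensional $\mathfrak g$-modules are all completely reducible if and only if $\mathfrak g$ is semisimple.
\end{proof}

\begin{theorem}\label{TheoremAlgGroup}
Let $G$ be an affine algebraic group over an algebraically closed field $F$ of characteristic $0$.
Every finite dimensional solvable Lie algebra with a rational action of $G$ by automorphisms is finitely based as an
$FG$-module algebra if and only if $G$ is reductive.
\end{theorem}
\begin{proof}
The group $G$ is reductive if and only if all its finite dimensional rational modules are completely reducible.
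If $L$ is a finite dimensional rational module, then $FG/\Ann_{FG}L$ embeds into a direct sum of copies of $L$ and is rational too.
So Theorem~\ref{TheoremBasis} applies when $G$ is reductive.

Suppose $G$ is not reductive. Then Lemma~\ref{LemmaMinimal} provides a rational minimal augmented module $E$.
The algebra $L$ of Theorem~\ref{TheoremNoBasis}, built from $E'=E$, is a quotient of $\hat E\otimes\hat E$.
Hence the $G$-action on $L$ is rational, and $L$ is not finitely based.
\end{proof}

\begin{theorem}\label{TheoremSquare}
A finite dimensional Hopf algebra $H$ over a field of characteristic $0$ is semisimple if and only if every finite dimensional solvable
$(H\otimes H)$-module Lie algebra is finitely based.
\end{theorem}
\begin{proof}
If $H$ is semisimple, then so is $H\otimes H$, and we use Theorem~\ref{TheoremBasis}.
Otherwise we use Lemma~\ref{LemmaMinimal}, Example~\ref{ExampleTensor}, and Theorem~\ref{TheoremNoBasis}.
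\end{proof}

\section{Lie algebras with an action of Sweedler's algebra}\label{SectionSweedler}

In this section we show that one cannot replace $H\otimes H$ by $H$ in Theorem~\ref{TheoremSquare}.
We keep the notation of Example~\ref{ExampleHopf16}. An element $a$ of an $H_4$-module is \textit{even} if $ga=a$ and \textit{odd}
if $ga=-a$. Note that $v$ changes the parity.

In an $H_4$-module Lie algebra we have $v[a,b]=[ga,vb]+[va,b]$. Comparing this with $-v[b,a]$, we get
$[(g-1)a,vb]=[va,(g-1)b]$. Hence
\begin{equation}\label{EqOddEven}
[a,vb]=0 \text{ if $a$ is odd and $b$ is even},
\end{equation}
\begin{equation}\label{EqOddOdd}
[a,vb]=[va,b] \text{ if $a$ and $b$ are odd}.
\end{equation}

Let $\mathcal F$ be a free algebra of finite rank of the variety $\mathfrak V(0,c)$ for $H=H_4$. Write $V=V_0\oplus V_1$ for the
even and odd parts of its component of degree $1$. Denote by $I$ the ideal generated by all $vb$ with $b \in \mathcal F$ even,
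and by $\mathfrak g$ the subalgebra generated by $V_0$.

\begin{lemma}\label{LemmaIdealI}
We have $I=U(\mathfrak g)\cdot vV_0$, and $I$ is a $T^H$-ideal.
\end{lemma}
\begin{proof}
Let $W:=U(\mathfrak g)\cdot vV_0 \subseteq I$. Its elements are odd. By~(\ref{EqOddEven}), the Jacobi identity, and induction on the degree,
$W$ commutes with all odd elements. Thus $W$ is stable under $\ad V$ and is an ideal.
If $a,b$ are even, then $v[a,b]=[a,vb]+[va,b]$. If $a,b$ are odd, then $v[a,b]=0$ by~(\ref{EqOddOdd}).
By induction, $vb\in W$ for all even $b$, so $W=I$.

For $y\in V_0$ and odd $a$, formula~(\ref{EqOddEven}) gives
\begin{equation}\label{EqEvenOnOdd}
v[y,a]=[y,va].
\end{equation}
Hence $vI=0$ and $I$ is $H_4$-invariant. By its definition, $I$ is stable under endomorphisms.
\end{proof}

\begin{lemma}\label{LemmaQuotient}
The algebra $\mathcal F/I$ satisfies the ascending chain condition on $T^H$-ideals.
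\end{lemma}
\begin{proof}
The algebra $\mathcal F/I$ is relatively free, and $v$ annihilates its even elements.
Therefore $\ad y$ is $H_4$-linear on $\mathcal F/I$ for $y\in V_0$.

Let $y\in V_1$. Then $(\ad y)^2$ commutes with $g$, and it commutes with $v$ on even elements.
By~(\ref{EqOddOdd}), $[y,vy]=0$. So for odd $a$ we have
$$v[y,[y,a]]=[vy,[y,a]]=[y,[vy,a]]=[y,[y,va]].$$
Thus the elements $y\in V_0$ and $y\otimes y$, $y\in V_1$, are admissible. The algebra $C$ is integral over the subalgebra generated by
their images, and we apply Lemma~\ref{LemmaAdmissible}.
\end{proof}

\begin{lemma}\label{LemmaInsideI}
Every ascending chain of $T^H$-ideals of $\mathcal F$ contained in $I$ stabilizes.
\end{lemma}
\begin{proof}
Put $\mathfrak g':=[\mathfrak g,\mathfrak g]$, $I_0:=I$, and $I_{j+1}:=[\mathfrak g',I_j]$. Then $I_{c+1}=0$.
Let $R:=\Sym(V_0)$. The spaces $N:=\mathfrak g'/[\mathfrak g',\mathfrak g']$ and $I/I_1$ are finitely generated $R$-modules.
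By Lemma~\ref{LemmaIdealI}, the map $q\otimes b\mapsto q\cdot vb$ is a surjection $R\otimes V_0\to I/I_1$.
Applying $j$ operators from $\ad\mathfrak g'$, we obtain a surjection
\begin{equation}\label{EqSweedlerLayers}
N^{{}\otimes j}\otimes(R\otimes V_0)\to I_j/I_{j+1}.
\end{equation}

For $y\in V_0$ and $k\geqslant1$ consider the $H_4$-linear derivation $\delta_{y,k}$ with $x_i\mapsto(\ad y)^kx_i$.
The space $V_0$ is spanned by the elements $(1+g)x_i$ and $v(1-g)x_i$. So by~(\ref{EqEvenOnOdd}), $\delta_{y,k}$ coincides with $(\ad y)^k$ on $V_0$.
The computation in Lemma~\ref{LemmaAdmissible} shows that $\delta_{y,k}$ acts on $N$ as $y^k$.
It commutes with $R$ on $I/I_1$, since $\delta_{y,k}V_0\subseteq\mathfrak g'$. Furthermore, for $b\in V_0$,
$$\delta_{y,k}(vb)=v\bigl((\ad y)^kb\bigr)\equiv y^{k-1}\cdot(y\cdot vb-b\cdot vy)\pmod{I_1}.$$
Thus $\delta_{y,k}$ lifts to the operator
$$q\otimes b\mapsto qy^k\otimes b-qby^{k-1}\otimes y$$
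on $R\otimes V_0$. Let $B$ be the kernel of the multiplication $R\otimes V_0\to R$. This operator acts on $B$ as $y^k$
and on $(R\otimes V_0)/B$ as zero. It follows that $\delta_{y,k}$ lifts to the left-hand side of~(\ref{EqSweedlerLayers}), as the sum of its actions
on the factors. The operator $\ad y$ lifts to the sum of the multiplications by $y$ in all $j+1$ factors.
The preimage of the subspace of $I_j/I_{j+1}$ defined by a $T^H$-ideal is stable under all these operators.

On the submodule $N^{{}\otimes j}\otimes B$, the operator $\delta_{y,k}$ is the sum of the multiplications by $y^k$ in all $j+1$ factors.
This submodule is Noetherian by Lemma~\ref{LemmaPowerSums}.
On the quotient $N^{{}\otimes j}\otimes\bigl((R\otimes V_0)/B\bigr)$, it is the same sum over the first $j$ factors, while
$\ad y-\delta_{y,1}$ is the multiplication by $y$ in the last factor. By the integrality argument of Lemma~\ref{LemmaPowerSums}, the quotient is a finite module over
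a finitely generated commutative algebra of these operators. So it is Noetherian too.
Hence our chain stabilizes in each factor $I_j/I_{j+1}$, $0\leqslant j\leqslant c$.
\end{proof}

\begin{theorem}\label{TheoremSweedler}
Over a field of characteristic $0$, every $H_4$-module Lie algebra with a nilpotent commutator subalgebra has the Specht property.
In particular, this holds for all finite dimensional solvable $H_4$-module Lie algebras.
\end{theorem}
\begin{proof}
By Lemmas~\ref{LemmaQuotient} and~\ref{LemmaInsideI}, $\mathcal F$ satisfies the ascending chain condition on $T^H$-ideals.
Now apply Lemma~\ref{LemmaRank}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AljaBelov} Aljadeff, E., Kanel-Belov, A.
Representability and Specht problem for $G$-graded algebras.
\textit{Adv. Math.}, \textbf{225} (2010), 2391--2428.

\bibitem{Bryant} Bryant, R.\,M. The laws of finite pointed groups.
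\textit{Bull. London Math. Soc.}, \textbf{14} (1982), 119--123.

\bibitem{Drensky} Drensky, V.\,S. Identities in Lie algebras.
\textit{Algebra and Logic}, \textbf{13} (1974), 150--165.

\bibitem{DrenskySurvey} Drensky, V. Finite basis problem for varieties of algebraic systems.
\texttt{arXiv:2602.18805}.

\bibitem{FKK} Freitas, J.\,A., Koshlukov, P., Krasilnikov, A.
$\mathbb Z$-graded identities of the Lie algebra $W_1$.
\textit{J. Algebra}, \textbf{427} (2015), 226--251.

\bibitem{GorStruct} Gordienko, A.\,S. Structure of $H$-(co)module Lie algebras.
\texttt{arXiv:1205.0778}.

\bibitem{GorAmitsur} Gordienko, A.\,S. Amitsur's conjecture for polynomial $H$-identities of $H$-module Lie algebras.
\texttt{arXiv:1207.1699}.

\bibitem{GorKoch} Gordienko, A.\,S., Kochetov, M.\,V.
Derivations, gradings, actions of algebraic groups, and codimension growth of polynomial identities.
\texttt{arXiv:1210.2528}.

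\bibitem{Iltyakov} Iltyakov, A.\,V. On finite basis of identities of Lie algebra representations.
\textit{Nova J. Algebra Geom.}, \textbf{1} (1992), 207--259.

\bibitem{Karasik} Karasik, Y. Kemer's theory for $H$-module algebras with application to the PI exponent.
\textit{J. Algebra}, \textbf{457} (2016), 194--227.

\bibitem{Kemer} Kemer, A.\,R. Finite basis property of identities of associative algebras.
\textit{Algebra and Logic}, \textbf{26} (1987), 362--397.

\bibitem{Krasilnikov} Krasilnikov, A.\,N. The finite basis property of some varieties of Lie algebras.
\textit{Vestnik Moskov. Univ. Ser. I Mat. Mekh.}, 1982, no.~2, 34--38.

\bibitem{Lvov} L'vov, I.\,V. Finite-dimensional algebras with infinite identity bases.
\textit{Siberian Math. J.}, \textbf{19} (1978), 63--69.

\bibitem{VaughanLee} Vaughan-Lee, M.\,R. Varieties of Lie algebras.
\textit{Quart. J. Math. Oxford (2)}, \textbf{21} (1970), 297--308.

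\end{thebibliography}

\end{document}
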